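\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}
\sloppy

\title[Bernstein-type inequalities for rational functions]
{An elementary approach to $L^p$--$L^q$ Bernstein-type inequalities
for rational functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cR_{n,r}$ consist of the rational functions of degree at most $n$
with no poles in the annulus $r\le|z|\le 1/r$. A.~Baranov and R.~Zarouf
found the order of growth, in $n$ and $r$, of the best constant in the
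inequality $\|f'\|_{L^q}\le C\|f\|_{L^p}$ for this class. We give a short
self-contained proof of their theorem. The upper bound, with the same
explicit constant, comes from Cauchy's formula in an annulus and one use
of Jensen's inequality. The lower bound comes from one family of test
functions whose argument is known exactly, and for $n\ge2$ it holds with an
absolute constant. The accompanying inequalities of Borwein--Erd\'elyi,
Dolzhenko--Spijker and Nikolskii type follow in a few lines each.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the proof of the two-sided
$L^p$--$L^q$ Bernstein-type inequality of A.~Baranov and R.~Zarouf
\cite[Theorem 2.3]{BZ}. We use only Cauchy's formula and the inequalities
of H\"older and Jensen. The other main results of \cite{BZ} are obtained
along the way.

\subsection{Notations}

Let $\D$ be the open unit disc, $\T$ its boundary and $m$ the normalized
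Lebesgue measure on $\T$. We write $\|\cdot\|_p$ for the norm of $L^p(m)$
and $p'$ for the exponent conjugate to $p$, and we often use the bound
\begin{equation}\label{conv}
\|g\|_s\le\|g\|_1^{1/s}\|g\|_\infty^{1-1/s},\qquad 1\le s\le\infty .
\end{equation}
The class $\cR_n$ consists of the rational functions of degree at most $n$
with no poles on $\T$. For $0<r<1$, those with no poles in
$\{r\le|z|\le1/r\}$ form the class $\cR_{n,r}$. Throughout,
\[
\lambda=\frac{1+r}{1-r}.
\]

For $\nu\in\D$ put $b_\nu(z)=(z-\nu)/(1-\bar\nu z)$ and
$P_\nu(\xi)=(1-|\nu|^2)/|\xi-\nu|^2$. Logarithmic differentiation of a
finite Blaschke product $B=\prod_k b_{\nu_k}$ gives
\begin{equation}\label{logder}
|B'(\xi)|=\frac{\xi B'(\xi)}{B(\xi)}=\sum_k P_{\nu_k}(\xi),\qquad \xi\in\T .
\end{equation}

The poles $a_k$ of $f\in\cR_n$ are counted on the Riemann sphere, with
multiplicities. Let $n_1$ of them lie in $\D$ and $n_2$ outside, so that
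$n_1+n_2\le n$. We set
\[
B_1=\prod_{|a_k|<1}b_{a_k},\qquad B_2=\prod_{|a_k|>1}b_{1/\bar a_k},
\qquad w_j=|B_j'|,\qquad w=w_1+w_2,
\]
where $1/\infty=0$ and an empty product is $1$. Thus, on $\T$,
\[
w_1(\xi)=\sum_{|a_k|<1}\frac{1-|a_k|^2}{|a_k-\xi|^2},\qquad
w_2(\xi)=\sum_{|a_k|>1}\frac{|a_k|^2-1}{|a_k-\xi|^2}.
\]
We also put
\[
\cD_1=\sum_{|a_k|<1}\frac{1+|a_k|}{1-|a_k|},\qquad
\cD_2=\sum_{|a_k|>1}\frac{|a_k|+1}{|a_k|-1}.
\]
A pole at infinity contributes $1$ to $w_2$ and to $\cD_2$. Since the
Poisson kernel $P_\nu$ has mean $1$ and maximum $(1+|\nu|)/(1-|\nu|)$,
\begin{equation}\label{w}
\|w_j\|_1=n_j,\qquad w_j\le\cD_j,\qquad\text{and}\qquad
w\le n\lambda\ \text{ if } f\in\cR_{n,r}.
\end{equation}

\subsection{Some known inequalities for rational functions}

The pointwise bound $|f'|\le w\|f\|_\infty$ on $\T$ goes back to
M.B.~Levin \cite{Lev} and V.N.~Rusak \cite{Rus}. P.~Borwein and
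T.~Erd\'elyi \cite{BE} improved $w$ to $\max(w_1,w_2)$. Integrating either
bound gives $\|f'\|_1\le n\|f\|_\infty$, an inequality of E.P.~Dolzhenko
\cite{Dol} and M.N.~Spijker \cite{Sp}. X.~Li \cite{Li} obtained integral
inequalities from an integral formula for $f'$; see \cite{JLMR} for the
case where all poles lie outside the disc. In that case, $L^p$--$L^q$
estimates with unspecified constants are also contained in the work of
K.M.~Dyakonov \cite{Dya}.

Baranov and Zarouf \cite{BZ} rederived Li's formula from the theory of
model spaces and used it to treat all pairs $(p,q)$. H.~Queff\'elec and
R.~Zarouf \cite[Section 4]{QZ} present the same method for polynomials.
P.~Chunaev and V.~Danchenko \cite{CD} refined the Nikolskii-type inequality
of \cite{BZ} by means of quadrature formulas. We know of no later proof of
the two-sided $L^p$--$L^q$ theorem.

\section{Main results}

Theorems \ref{T1}--\ref{T4} are numbered as in the October 2013 arXiv text
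of \cite{BZ}, to which all our references to that paper point. The central
one is Theorem \ref{T3}, and its proof does not use the other three. The
argument differs from that of \cite{BZ} in three respects.

\begin{enumerate}
\item Li's formula is read off from Cauchy's formula in a thin annulus. We
do not decompose $f$, reduce to simple poles or normalize at infinity, and
no Hardy or model spaces appear. The formula also computes the mass of its
own kernel.
\item We estimate $f'/w$ with respect to the measure $w\,\dd m$. One
inequality then replaces the five cases of \cite[Subsection 4.3]{BZ}.
\item All lower bounds for $n\ge2$ come from a power of a Blaschke factor
multiplied by a function which is nonnegative on $\T$. The rotation of the
first factor already makes the derivative large. So we need neither the
explicit derivative of the test function nor the asymptotics of norms of
Dirichlet kernels.
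\end{enumerate}

Several ingredients are borrowed. Formula \eqref{rep} is equivalent to
\cite[Lemma 3]{Li} and \cite[Lemma 3.2]{BZ}, and the kernel estimates of
Lemma \ref{L2} are those of \cite[Section 4]{BZ}. Correcting the Cauchy
kernel by a power of $1-B(u)/B(\xi)$ is an old device of rational
approximation; compare A.A.~Pekarskii \cite{Pek}. For $p=q$ the use of
Jensen's inequality is the usual Schur test, as in \cite{BZ}. Our test
function combines the squared Dirichlet kernel and the power of a Blaschke
factor which are used separately in \cite[Section 5]{BZ}.

\subsection{A pointwise inequality}

\begin{thm}\label{T1}
Let $1\le p\le\infty$.

\textup{(i)} If $f\in\cR_n$ and $\xi\in\T$, then
\[
|f'(\xi)|\le\big(\cD_1^{1/p}w_1(\xi)+\cD_2^{1/p}w_2(\xi)\big)\|f\|_p .
\]

\textup{(ii)} Given $n\ge2$ and $0<r<1$, some $f$ of degree $n$, with all
its poles at $-1/r$, satisfies
$f'(-1)\ge\frac16\cD_2^{1/p}w_2(-1)\|f\|_p$.
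\end{thm}

\subsection{An inequality of Dolzhenko--Spijker type}

\begin{thm}\label{T2}
If $1\le p\le\infty$ and $f\in\cR_n$, then
\[
\|f'\|_1\le\big(n_1^{1-1/p}\cD_1^{1/p}+n_2^{1-1/p}\cD_2^{1/p}\big)\|f\|_p .
\]
\end{thm}

\subsection{The $L^p$--$L^q$ Bernstein-type inequality}

Let $\cC_{n,r}(L^q,L^p)$ be the supremum of $\|f'\|_q/\|f\|_p$ over all
nonzero $f\in\cR_{n,r}$. We write $X\asymp Y$ when $X/Y$ lies between two
positive constants depending only on $p$ and $q$.

\begin{thm}\label{T3}
Let $n\ge1$, $0<r<1$, $1\le p,q\le\infty$, and put
\[
A=\begin{cases}
(n\lambda)^{1+\frac1p-\frac1q}, & q\ge p,\\[2pt]
n\lambda^{1+\frac1p-\frac1q}, & q\le p.
\end{cases}
\]

\textup{(i)} We always have $\cC_{n,r}(L^q,L^p)\le A$.

\textup{(ii)} If $n\ge2$, then $\cC_{n,r}(L^q,L^p)\ge A/120$.

\textup{(iii)} If $n=1$, then $\cC_{1,r}(L^q,L^p)\asymp A$ for $p>1$,
while $\cC_{1,r}(L^q,L^1)\asymp A/(1+\log\lambda)$.
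\end{thm}

Part (i) is exactly the explicit upper bound of \cite[Theorem 2.3]{BZ}.
Since $\lambda\asymp(1-r)^{-1}$, the three parts together give the
two-sided estimate of that theorem, except when $n=p=1$. Part (iii) shows
that in this one case the lower bound stated in \cite{BZ} is too large by
a logarithm.

\subsection{An inequality of Nikolskii type}

\begin{thm}\label{T4}
Let $1\le p<q\le\infty$, $\theta=\frac1p-\frac1q$ and
$\ell=\lceil p/2\rceil$.

\textup{(i)} If $f\in\cR_{n,r}$, then
$\|f\|_q\le(1+\ell n\lambda)^{\theta}\|f\|_p$.

\textup{(ii)} If $n\ge2$, then some nonzero $f\in\cR_{n,r}$ satisfies
$\|f\|_q\ge\frac1{48}(n\lambda)^{\theta}\|f\|_p$.
\end{thm}

\begin{rem*}
The constant in (i) is that of Chunaev and Danchenko \cite{CD}. For
$p\le2$ and $n=n_1+n_2$ it is at most
$\lambda^\theta(n_1^\theta+(n_2+1)^\theta)$, the constant of
\cite[Theorem 2.4]{BZ}. For $p>2$ the latter is not valid in general.
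Indeed, with $f=1+z$, $q=\infty$ and $r\to0$ it would give
$\|f\|_p^p\ge2^{p-1}$, whereas $\|f\|_p^p<2^{p-2}\|f\|_2^2=2^{p-1}$.
The version of that theorem quoted in \cite{CD} contains the factor $\ell$
and follows from (i).
\end{rem*}

\section{An integral representation for the derivative}

For a finite Blaschke product $B$ we define the symmetric kernel
\[
K_B(\xi,u)=\bigg|\frac{B(u)-B(\xi)}{u-\xi}\bigg|^2,\qquad \xi,u\in\T .
\]

\begin{lem}\label{L1}
Let $f\in\cR_n$, $\xi\in\T$, $U=B_1/B_1(\xi)$ and $V=B_2(\xi)/B_2$. Then
\begin{equation}\label{rep}
f'(\xi)=\frac1{2\pi i}\int_{\T}f(u)\,
\frac{(1-V(u))^2-(1-U(u))^2}{(u-\xi)^2}\,\dd u .
\end{equation}
In particular, with $K=K_{B_1}+K_{B_2}$,
\begin{equation}\label{maj}
|f'(\xi)|\le\int_\T|f(u)|\,K(\xi,u)\,\dd m(u).
\end{equation}
\end{lem}

\begin{proof}
Choose $R>1$ so that $f$, $U$, $V$ have no poles in $1/R\le|u|\le R$. By
Cauchy's formula,
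\[
2\pi i\,f'(\xi)=\int_{|u|=R}\frac{f(u)\,\dd u}{(u-\xi)^2}
-\int_{|u|=1/R}\frac{f(u)\,\dd u}{(u-\xi)^2}.
\]
The functions $U$ and $fU$ are holomorphic in $\D$. Hence the second
integral does not change if its integrand is multiplied by
$(1-U)^2=1-U(2-U)$. The functions $V$ and $fV$ are holomorphic and bounded
in $|u|>1$, and $(u-\xi)^{-2}=O(|u|^{-2})$ at infinity. Hence the first
integrand may likewise be multiplied by $(1-V)^2$. Since $U(\xi)=V(\xi)=1$,
the new integrands have no pole at $\xi$, and both circles can be moved to
$\T$. This gives \eqref{rep}, and \eqref{maj} follows on taking absolute
values.
\end{proof}

\begin{lem}\label{L2}
For a finite Blaschke product $B$ and $\xi,u\in\T$,
\[
\int_\T K_B(\xi,v)\,\dd m(v)=|B'(\xi)|,\qquad
K_B(\xi,u)\le|B'(\xi)|\,|B'(u)| .
\]
\end{lem}

\begin{proof}
Apply \eqref{rep} to $f=1/U$, where $U=B/B(\xi)$; here $V=1$ and
$f'(\xi)=-U'(\xi)$. Using \eqref{logder} and the identity
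$(1-z)^2/z=-|1-z|^2$ on $\T$, we get
\[
|B'(\xi)|=\xi U'(\xi)
=\int_\T\frac{(1-U(v))^2}{U(v)}\,\frac{v\xi}{(v-\xi)^2}\,\dd m(v)
=\int_\T K_B(\xi,v)\,\dd m(v).
\]
Next, the factors of $B=\prod_k b_{\nu_k}$ are unimodular on $\T$, so
\[
|B(u)-B(\xi)|\le\sum_k|b_{\nu_k}(u)-b_{\nu_k}(\xi)|
=|u-\xi|\sum_k\sqrt{P_{\nu_k}(u)P_{\nu_k}(\xi)} .
\]
The Cauchy--Schwarz inequality and \eqref{logder} finish the proof.
\end{proof}

\section{Proofs of the upper bounds}

\subsection{Proof of Theorems \ref{T1}(i) and \ref{T2}}

By Lemma \ref{L2}, the function $K_{B_j}(\xi,\cdot)$ has integral
$w_j(\xi)$ and is bounded by $w_j(\xi)\cD_j$. By \eqref{conv}, its
$L^{p'}$-norm is at most $\cD_j^{1/p}w_j(\xi)$. H\"older's inequality in
\eqref{maj} now gives Theorem \ref{T1}(i).

Integrating \eqref{maj} in $\xi$, we find
$\|f'\|_1\le\int_\T|f|\,w\,\dd m\le(\|w_1\|_{p'}+\|w_2\|_{p'})\|f\|_p$.
Theorem \ref{T2} follows from \eqref{conv} and \eqref{w}. \qed

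\subsection{Proof of Theorem \ref{T3}(i)}

Fix a nonconstant $f\in\cR_{n,r}$, so that $w>0$. We may take $p$ and $q$
finite, the other cases being limits. Put $\dd\mu=w\,\dd m$ and
$h=|f'|/w$. By Lemma \ref{L2}, $K(\xi,u)\,\dd m(u)/w(\xi)$ is a probability
measure, so \eqref{maj} and Jensen's inequality give
\[
h(\xi)^p\le\frac1{w(\xi)}\int_\T|f(u)|^pK(\xi,u)\,\dd m(u).
\]
Integrating against $\mu$ and using the symmetry of $K$, we get
$\|h\|_{L^p(\mu)}\le\|f\|_{L^p(\mu)}$. Using instead
$K(\xi,u)\le w(\xi)w(u)$, we get $\|h\|_\infty\le\|f\|_{L^p(\mu)}$. Hence
\[
\|h\|_{L^q(\mu)}\le\max\big(1,n^{\frac1q-\frac1p}\big)\|f\|_{L^p(\mu)} .
\]
For $q\ge p$ this follows from $h^q\le\|h\|_\infty^{q-p}h^p$, and for
$q\le p$ from H\"older's inequality and $\mu(\T)\le n$. Finally, since
$w\le n\lambda$,
\[
\|f'\|_q\le(n\lambda)^{1-\frac1q}\|h\|_{L^q(\mu)},\qquad
\|f\|_{L^p(\mu)}\le(n\lambda)^{\frac1p}\|f\|_p .
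\]
The last three inequalities combine to give $\|f'\|_q\le A\|f\|_p$. \qed

\subsection{Proof of Theorem \ref{T4}(i)}

Put $W(u)=\xi V(u)/u$, so that $W(\xi)=1$ and $fW/(u-\xi)=O(|u|^{-2})$ at
infinity. Repeat the proof of Lemma \ref{L1}, starting from Cauchy's
formula for $f(\xi)$ and using the multipliers $1-U$ and $1-W$. The result
is
\[
f(\xi)=\frac1{2\pi i}\int_\T f(u)\,\frac{U(u)-W(u)}{u-\xi}\,\dd u .
\]
The squared modulus of the last fraction is $K_{zB_1B_2}(\xi,u)$. By the
Cauchy--Schwarz inequality and Lemma \ref{L2},
$\|f\|_\infty^2\le(1+n\lambda)\|f\|_2^2$. Following the standard power
trick, as in \cite{CD}, we apply this to $f^\ell\in\cR_{\ell n,r}$:
\[
\|f\|_\infty^{2\ell}\le(1+\ell n\lambda)\|f\|_\infty^{2\ell-p}\|f\|_p^p .
\]
Thus $\|f\|_\infty\le(1+\ell n\lambda)^{1/p}\|f\|_p$, and we conclude by
$\|f\|_q\le\|f\|_\infty^{1-p/q}\|f\|_p^{p/q}$. \qed

\section{Proofs of the lower bounds}

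Let $b=b_r$, let $N$ be an integer with $1\le N\le n/2$, and put
\begin{equation}\label{test}
f=\frac1N\,z\,b'\,b^{\,n-2N}S(b)^2,\qquad S(z)=1+z+\dots+z^{N-1}.
\end{equation}
Since $b'=(1-r^2)/(1-rz)^2$, the only pole of $f$ is $1/r$, and its order
is $n$.

\begin{lem}\label{L3}
The function \eqref{test} satisfies
\[
\|f\|_p\le(N\lambda)^{1-\frac1p}\quad(1\le p\le\infty),\qquad
|f'|\ge(n-N)\,|b'|\,|f|\quad\text{on }\T .
\]
On the arc $I=\{e^{it}:|t|\le1/(N\lambda)\}$, of measure
$1/(\pi N\lambda)$, we have $|b'|\ge4\lambda/5$ and $|f|\ge N\lambda/5$.
\end{lem}

\begin{proof}
Write $b(e^{it})=e^{i\tau(t)}$ with $\tau(0)=0$. By \eqref{logder},
$\tau'=|b'|\le\lambda$. On $\T$ we have $zb'=b|b'|$ and
$S(b)^2=b^{N-1}|S(b)|^2$, so
\[
f(e^{it})=e^{i(n-N)\tau(t)}F(t),\qquad
F=\frac1N\,\tau'\,|S(e^{i\tau})|^2\ge0 .
\]
Taking $\tau$ as the variable of integration gives
$\|f\|_1=\|S\|_2^2/N=1$. Also $\|f\|_\infty\le N\lambda$, and \eqref{conv}
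gives the first claim. The second holds because $F$ is real and smooth:
\[
|f'(e^{it})|=|F'+i(n-N)\tau'F|\ge(n-N)\tau'F .
\]
On $I$ we have $|t|\le1/\lambda$, whence
$|1-re^{it}|^2\le(1-r)^2+rt^2\le\frac54(1-r)^2$ and $|b'|\ge4\lambda/5$.
We also have $|\tau|\le1/N$ there, so $|S(e^{i\tau})|\ge N\cos1\ge N/2$.
Therefore $F\ge N\lambda/5$ on $I$.
\end{proof}

\subsection{Proof of Theorem \ref{T3}(ii)}

We have $n-N\ge n/2$. Integrating $|f'|^q$ over $I$ only, we get from
Lemma \ref{L3}
\[
\frac{\|f'\|_q}{\|f\|_p}\ge
\frac n2\cdot\frac{4\lambda}5\cdot\frac{N\lambda}5\cdot
(\pi N\lambda)^{-\frac1q}(N\lambda)^{\frac1p-1}
\ge\frac{n\lambda}{40}\,(N\lambda)^{\frac1p-\frac1q}.
\]
Choose $N=1$ if $q\le p$, and $N=\lfloor n/2\rfloor\ge n/3$ if $q>p$. The
right-hand side is then at least $A/120$. To stay inside $\cR_{n,r}$, use
\eqref{test} with $\rho<r$ in place of $r$ and let $\rho\to r$. \qed

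\subsection{Proof of Theorems \ref{T1}(ii) and \ref{T4}(ii)}

Take $N=\lfloor n/2\rfloor$. We have $|b'(1)|=\lambda$, $|f(1)|=N\lambda$
and $w_2(1)=\cD_2=n\lambda$. Lemma \ref{L3} therefore gives
\[
\frac{|f'(1)|}{\|f\|_p}\ge\frac{n\lambda}2(N\lambda)^{1/p}
\ge\frac16\,\cD_2^{1/p}w_2(1),\qquad
\frac{\|f\|_q}{\|f\|_p}\ge\frac{(N\lambda)^\theta}{5\pi}
\ge\frac{(n\lambda)^\theta}{15\pi}.
\]
For Theorem \ref{T1}(ii), use $cf(-z)$ with a suitable $c\in\T$. For
Theorem \ref{T4}(ii), note that $15\pi<48$ and decrease $r$ slightly. \qed

\subsection{Proof of Theorem \ref{T3}(iii)}

Rotations and the substitution $z\mapsto1/z$ preserve $\|f\|_p$ and
$\|f'\|_q$. So we may assume that $f\in\cR_{1,r}$ has the form
$\alpha+\beta g_\rho$, where $g_\rho=z/(1-\rho z)$ and $0\le\rho<r$. Since
$|\alpha|=|\int_\T f\,\dd m|\le\|f\|_p$, we have
$\|\beta g_\rho\|_p\le2\|f\|_p$. Hence
\[
\cC_{1,r}(L^q,L^p)\asymp\sup_{0\le\rho<r}\frac{\|g_\rho'\|_q}{\|g_\rho\|_p}.
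\]
Put $x=(1+\rho)/(1-\rho)\in[1,\lambda)$. We have $g_\rho'=(1-\rho z)^{-2}$
and $|1-\rho e^{it}|\asymp x^{-1}+|t|$ for $|t|\le\pi$. Integration gives
\[
\|g_\rho'\|_q\asymp x^{2-\frac1q},\qquad
\|g_\rho\|_p\asymp x^{1-\frac1p}\quad(p>1),\qquad
\|g_\rho\|_1\asymp1+\log x .
\]
Both $x^{1+1/p-1/q}$ and $x^{2-1/q}/(1+\log x)$ are nondecreasing for
$x\ge1$, and the result follows on letting $x\to\lambda$. \qed

\end{document}
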